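# Optimal Regret for Learning to Design Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** An information designer interacts for $T$ periods with a strategic receiver who has discount factor $\gamma$ and whose prior she does not know. Li and Lin (2026) bound her regret against the optimal dynamic strategy by $O(\frac{1}{1-\gamma}\log^2T)$. Under the same regularity assumptions we achieve $O(\frac1{1-\gamma}+\log T)$, and we show that neither term can be improved. In particular, for every $\gamma\in(0,1)$ there is a game with three states and three actions in which every algorithm has regret $\Omega(\log T)$. The doubly logarithmic rate known for strategic buyers is therefore unattainable in dynamic persuasion.

## 1 Introduction

A designer (she) who advises the same receiver (he) many times can pay for obedience today with information tomorrow. For example, a platform can get a user to follow a doubtful recommendation by promising better advice later. The value of such a promise depends on the user's prior belief. A platform that does not know this belief must infer it from the actions of a user who knows he is being studied.

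Write $H=1/(1-\gamma)$ for the receiver's effective horizon. Li and Lin (2026, Theorem 3) show that not knowing the prior costs the designer $O(H\log^2T)$ relative to her best dynamic strategy. Their lower bound is $\Omega(\min\{H,T\})$, which leaves open whether the cost must grow with $T$ at all. We determine its order of growth.

Our first result is an algorithm with regret
$$O(H+\log T)$$
in every regular game, with a constant independent of $\gamma$ (Theorem 1). The same bound follows for the weaker static benchmark. Our second result is an $\Omega(\log T)$ lower bound for every $\gamma\in(0,1)$ (Theorem 2). It holds for most priors in a fixed family, so it persists even if constants may depend on the prior. Our third result is an $\Omega(\min\{H,T\})$ lower bound in a fixed game, valid even for algorithms that bet on the players' disagreement (Theorem 3).

The upper bound has two ingredients. The first is an *episode*: a piece of a near-optimal strategy, stopped at a random time so that it leaves no promise outstanding. Episodes let the designer earn nearly the optimal rate while she delays acting on the receiver's answers. The second is a scoring rule paid in information. It locates the prior within $O(H^{-1/2})$ in $O(H)$ periods, where delayed binary search would take order $H\log H$ periods or more.

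The $\log T$ lower bound comes from punishment. In our game, a test that is almost free when the receiver obeys must leave him almost no surplus when he disobeys. Surplus can then be rebuilt only geometrically. As a result, the designer pays a constant for every bit she learns.

### 1.1 Related Work

The model is that of Li and Lin (2026), which builds on Kamenica and Gentzkow (2011) and Alonso and Câmara (2016). From Li and Lin we take threshold tests on pairs of states, punishment by silence, and mixing with full revelation. Robustification by buffer beliefs goes back to Zu, Iyer and Xu (2021). Learning to persuade myopic receivers is studied by Li and Lin (2025), Pan et al. (2026), and Vurankaya and Topcu (2026). The first of these gives logarithmic upper and lower bounds when the receivers' prior is the unknown true distribution. Those bounds concern a static benchmark and involve no promises.

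For posted prices, the optimal regret is $\Theta(\log\log T)$ against a myopic buyer (Kleinberg and Leighton, 2003). It remains so against a strategic buyer with fixed $\gamma$ (Drutsa, 2017), and an $\Omega(H)$ term is necessary (Amin, Rostamizadeh and Syed, 2013). Haghtalab et al. (2022) obtain $O(\log T+H\log H)$ by exploiting during growing delays, an idea we also use. Zuo (2026) obtains $\Theta(H)$ with menus. These pricing results rely on money and use a static benchmark.

Bernasconi et al. (2023) show the importance of history-dependent promises for farsighted receivers. Bets as a screening device appear in Crémer and McLean (1988) and Eliaz and Spiegler (2007). Our scoring rule is a kernel score in the sense of Gneiting and Raftery (2007). The last step of Theorem 2 follows Rissanen's (1984) converse for universal coding.

## 2 Models and Preliminaries

### 2.1 Models

**Single-period game.** The sets of states $\Omega$ and actions $A$ are finite. The designer's and receiver's payoffs are $u,v:A\times\Omega\to[0,1]$, extended linearly to beliefs. A signaling scheme maps each state to a distribution over a finite signal set of the designer's choice. She is *silent* if her scheme has a single signal.

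**$T$-period learning process.** States are i.i.d. with true distribution $\mu_D$. The designer commits to an algorithm that maps the public history of schemes, signals and actions to the next scheme. She knows everything except the receiver's prior $\mu_R$, and she does not discount.

The receiver believes that states are i.i.d. from $\mu_R$. He uses this belief both to interpret the current signal and to forecast later ones. He maximizes the expectation of $\sum_t\gamma^{t-1}v(a_t,\omega_t)$, where $0<\gamma<1$. All our bounds hold for every choice of best response. We write $\mathbb E$ for expectation under the true distribution and $u_t=u(a_t,\omega_t)$.

**Benchmark and regret.** The *dynamic benchmark* $B_T(\mu_R)$ is the supremum of $\mathbb E\sum_{t\le T}u_t$ over all strategies of the designer and best responses to them. The regret of an algorithm is
$$\mathrm{Reg}=B_T(\mu_R)-\mathbb E\sum_{t\le T}u_t\ \ge 0.$$
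Repeating the optimal one-period scheme is a feasible strategy, so upper bounds on $\mathrm{Reg}$ also bound static regret.

### 2.2 Regularity Assumptions

We keep the four assumptions of Li and Lin (2026).

1. The distribution $\mu_D$ has full support, and $\mu_R\in\mathcal P=\{\mu:\min_\omega\mu(\omega)\ge p_0\}$ for a known $p_0>0$.
2. Each action $a$ beats all others by at least $D>0$ at some belief $\eta_a$.
3. In each state $\omega$, some action $a^*_\omega$ beats all others by at least $G>0$.
4. The actions $a^*_\omega$ are not all equal.

Let $d=|\Omega|$. In Sections 3 and 4, the positive constants $c,C$ depend only on $d,p_0,D,G$ and $\min\mu_D$, and may change from line to line. Distances between priors are in $\ell_1$.

## 3 Characterization of the Dynamic Benchmark

Let $\ell(a,\omega)=v(a^*_\omega,\omega)-v(a,\omega)$ be the receiver's loss. The value of one period of full information is $\Gamma=\Gamma(\mu)=\min_a\ell(a,\mu)$, which lies in $[p_0G,1]$.

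A *plan* is a finite rooted tree. Each internal node $h$ has a signaling scheme $\pi_h$. For each signal $s$ that it can send, there is a recommended action $a_{hs}$ and a child $hs$. The *length* $\tau$ of the plan is the random depth of the leaf reached.

Fix a prior $\mu$. Let $P_h(s)$ and $\nu_{hs}$ be the probability of $s$ and the resulting posterior. Define the *temptation* $x$ and the *shortfall* $z$ by
$$x_{hs}=\max_{a\ne a_{hs}}v(a,\nu_{hs})-v(a_{hs},\nu_{hs}),\qquad z_h=\sum_sP_h(s)\big[\ell(a_{hs},\nu_{hs})+\gamma z_{hs}\big],$$
with $z=\Gamma H$ at leaves. The *surplus* $g_h=\Gamma H-z_h$ is the receiver's discounted gain, relative to silence, from obeying the plan from $h$ onward.

**Definition 1.** A plan is *obedient* for $\mu$ if $x_{hs}^+\le\gamma g_{hs}$ for all $h,s$. It is *safe* for a set $K$ of priors if $x_{hs}<\gamma g_{hs}$ for all $h,s$ and all $\mu\in K$.

Suppose a safe plan is run inside a longer game, and disobedience is followed by permanent silence. Then every receiver with prior in $K$ strictly prefers to obey. This is true whatever follows the plan, because he can always ignore later signals.

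**Lemma 1.** The play generated by any $n$-period strategy and best response is an obedient plan of length $n$, and $B_n(\mu)$ is the supremum of the designer's payoff over such plans. Moreover, $B_{n+n'}\ge B_n+B_{n'}$. Hence $\rho(\mu)=\lim_n B_n(\mu)/n$ exists, and $B_n(\mu)\le n\rho(\mu)$ for all $n$.

**Lemma 2.** Moving the prior by $\varepsilon$ within $\mathcal P$ changes each temptation and surplus of any plan by at most $CH^{3/2}\varepsilon$.

The proofs are in Appendix A.

**Remark 1.** Li and Lin (2026, Proposition 1) reduce the benchmark to history-independent strategies. When the receiver forecasts with his own prior, history-dependent strategies can do strictly better (Remark 2), so we do not use this reduction. Theorem 1 holds a fortiori against the smaller benchmark, and the comparison strategy in Theorem 2 is history independent.

## 4 Learning to Achieve Optimal Regret Against the Dynamic Benchmark

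The algorithm works in stages $k\ge k_0$, where $k_0$ is a large constant. After the initial stage, the designer enters stage $k$ with a set of candidate priors of diameter at most
$$\varepsilon_k=16^{-k}H^{-1/2}.$$

### 4.1 Efficient Learning of the Receiver's Belief

We need a bounded scoring rule that gives constant incentives at the scale of sampling error.

**Lemma 3.** For every $n\ge1$ there is a function $S_n:[0,1]\times\{0,\dots,n\}\to[0,1]$ such that, for $X\sim\mathrm{Bin}(n,q)$,
$$c\min\{1,n(r-q)^2\}\le\mathbb E\big[S_n(q,X)-S_n(r,X)\big]\le n(r-q)^2.$$

*Survey $k$* takes a candidate set $K$ and outputs a new one. It has two forms.

**Scored report, if $H\ge2^{30k}$.** Let $n=\lceil2^{-k}H\rceil$.

1. The designer is silent for $d\lceil\log_2H\rceil$ periods. She reads each action as one bit, and the bits as binary expansions of numbers $r_\omega\in[0,1)$, one per state.
2. She reveals the state for $n$ periods. Let $X_\omega$ count the occurrences of $\omega$.
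3. In each of the next $n$ periods she reveals the state with probability $\frac1d\sum_\omega S_n(r_\omega,X_\omega)$, and otherwise reveals nothing.

The output is $\{\mu\in\mathcal P:\max_\omega|\mu(\omega)-r_\omega|\le\varepsilon_{k+1}/(2d)\}$.

**Threshold tests, if $H<2^{30k}$.** Join states $i,j$ if $a_i^*\ne a_j^*$. By Assumption 4 this graph is connected. Fix a spanning tree. For an edge $(i,j)$, let $\zeta$ be the odds of $j$ to $i$ at which $a_i^*$ ceases to be optimal among beliefs on $\{i,j\}$.

Cover the range of $\mu(j)/\mu(i)$ over $K$ by a grid of spacing $\Delta$, a small constant multiple of $\varepsilon_{k+1}$. For each grid point $r$, use a test signal $s$ that is sent only in states $i,j$, with
$$\pi(s|i):\pi(s|j)=r:\zeta$$
and with the larger probability equal to one. Repeat the scheme until $s$ is sent. If the receiver then plays $a_i^*$, record $\mu(j)/\mu(i)\le r+\Delta$. Otherwise record $\mu(j)/\mu(i)\ge r-\Delta$. The output is the set of priors in $K$ satisfying all records.

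**Lemma 4.** Let $K$ have diameter at most $\varepsilon_k$, or let $k=k_0$ and $K=\mathcal P$.

- Survey $k$ has expected length at most $C(1+2^{-k}H)$, and its output has diameter at most $\varepsilon_{k+1}$.
- Suppose $\mu_R\in K$, and the designer makes no use of the output for $2^{k-1}H$ periods after the survey. Then the output of a completed survey contains $\mu_R$ almost surely.

See Appendices B.1 and B.2 for the proofs.

### 4.2 Dynamic Robustification by Episodes

While the answers are held back, the designer should earn nearly $\rho(\mu_R)$ per period. A strategy of fixed length may lose a great deal near its end, where it can no longer make promises. We instead stop a long near-optimal plan when its remaining promises cease to enforce its recommendation.

**Lemma 5.** There is a constant $M_0$ with the following property. Let $M\ge M_0$, and let $K\subseteq\mathcal P$ be nonempty with diameter at most $M^{-4}H^{-1/2}$. Then some plan is safe for $K$, has length $\tau\in[MH/2,2MH]$, and satisfies
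$$\mathbb E\sum_{t\le\tau}\big(\rho(\mu)-u_t\big)\le C\Big(1+\frac HM\Big)\qquad\text{for all }\mu\in K.$$

We call this plan an *episode of scale $M$ for $K$*. The proof is in Appendix B.3.

### 4.3 Full Learning Algorithm with $O(H+\log T)$ Regret

Take $2^{k_0}\ge M_0$, and let $R$ denote the current number of remaining periods.

**Algorithm 1.**

1. Run survey $k_0$ on $\mathcal P$, then stay silent for $\lceil2^{k_0}H\rceil$ periods. Let $K$ be the output, and set $k=k_0+1$.
2. Run survey $k$ on $K$, and set its output aside.
3. If $R\ge2^{k+1}H$, run an episode of scale $2^k$ for $K$. Then replace $K$ by the output, increase $k$ by one, and return to step 2.
4. Otherwise discard the output. While $R\ge2^{k_0+1}H$, run an episode of scale $R/(2H)$ for $K$. Then stay silent.

Disobedience during an episode, or an empty set $K$, triggers permanent silence. Play stops after period $T$.

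**Theorem 1.** Under Assumptions 1–4, for all $\gamma\in(0,1)$, $T\ge1$ and $\mu_R\in\mathcal P$, Algorithm 1 satisfies
$$\mathrm{Reg}\le C\Big(\frac1{1-\gamma}+\log T\Big).$$

*Proof.* Every episode in stage $k$ has scale between $M_0$ and $2^k$. It therefore exists by Lemma 5, and it fits within the horizon. The output of survey $k$ is unused for at least $2^{k-1}H$ periods, whatever the receiver does. By Lemma 4 and induction, $\mu_R\in K$ throughout. The receiver therefore obeys every episode.

By Lemma 1, $\mathrm{Reg}\le\mathbb E\sum_t(\rho(\mu_R)-u_t)$, and each term is at most one. Step 1 and the final silence contribute $O(H)$.

In stage $k$, steps 2 and 3 contribute at most $C(1+2^{-k}H)$. A completed stage lasts at least $2^{k-1}$ periods, so there are $O(1+\log T)$ stages. They contribute $O(H+\log T)$ in total.

Each episode in step 4 contributes at most $C(1+2H^2/R)$ and reduces $R$ by at least a quarter. Each starts with $R\ge H$. These episodes therefore also contribute $O(H+\log T)$. ∎

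## 5 Necessity of Both Terms: Lower Bounds on Regret

The games below satisfy Assumptions 1–4 after a positive affine rescaling of payoffs. This rescaling changes regret only by a constant factor.

### 5.1 The Logarithmic Term

Fix $\gamma$ and put $p=1/(100H^2)$. The states are $0,1,2$, and the payoffs are:

| Action | Receiver | Designer |
|---|---|---|
| pass | $p-\mathbf 1[\omega=1]$ | $0$ |
| hedge | $0$ | $-1$ |
| buy | $p-\mathbf 1[\omega\ne1]$ | $\mathbf 1[\omega=2]$ |

A receiver of type $\theta\in[0,p]$ has prior
$$\mu_\theta=\Big(\tfrac{(1-p)(1-\theta)}2,\ p,\ \tfrac{(1-p)(1+\theta)}2\Big),$$
and $\mu_D=\mu_0$. Under silence every type is indifferent between pass and hedge, and earns zero. In this subsection constants may depend on $\gamma$.

**Theorem 2.** For every $\gamma\in(0,1)$ there are $c,C>0$ such that the following holds for all large $T$. Every algorithm has $\mathrm{Reg}\ge c\log T$ for all $\theta\in[0,p]$ outside a set of Lebesgue measure at most $CT^{-1/6}$.

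Given one algorithm for each horizon, the Borel–Cantelli lemma shows that almost every fixed $\theta$ has regret at least $c\log T$ for all large $T=2^j$.

Let $m\in(0,p)$ be the unique solution of $\frac m{p+m}=p+\gamma H(p-m)$, and put $g^*=H(p-m)$. The comparison strategy recommends buy in state 1, and with probability $m/\mu_\theta(2)$ in state 2. Otherwise it recommends pass. Played forever, it gives the receiver surplus $g^*$ and the designer $m/(1+\theta)$ per period.

Fix an algorithm, a type $\theta$ and a best response, and put $\mathcal R=1+\mathrm{Reg}$. Let $g_t\in[0,pH]$ be the receiver's continuation value at the start of period $t$, with $g_{T+1}=0$. Let $y_t$ be his posterior expected payoff in period $t$ plus $\gamma g_{t+1}$. Since he can hedge, $y_t\ge0$.

Write $\mathbb P^\theta_t,\mathbb E_t^\theta$ for the law of period $t$ given the past, with the state drawn from $\mu_\theta$. Write $\mathbb P_t,\mathbb E_t$ when it is drawn from $\mu_D$. The likelihood ratio of these laws lies in $[1-p,1+p]$. Define
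$$M'_t=\mathbb P_t^\theta(\text{buy},\omega=2),\qquad N_t=\mathbb P^\theta_t(\text{not buy},\omega=1),$$
$$A_t=\mathbb P_t^\theta(\text{hedge}),\qquad S_t=\mathbb E_t^\theta[y_t;\text{buy}].$$
Call a nonnegative process *controlled* if its sum over $t\le T$ has expectation at most $C\mathcal R$.

**Lemma 6.** The processes $|g_t-g^*|$, $|M_t'-m|$, $N_t$, $A_t$ and $S_t$ are controlled.

Call a signal *high* if its posterior under $\mu_D$ puts at least $1/2$ on state 1, and *low* otherwise. Let $I_t$ indicate that the receiver hedges at a high signal. Put $n=\lfloor T/2\rfloor$, $b=T^{-1/6}$ and
$$\psi(g)=\log^+\frac{g^*}{2(g+b)}.$$
The next lemma says that punishing the receiver down to surplus $g$ costs at least a constant times $\psi(g)$.

**Lemma 7.** $\mathbb E\sum_{t\le n}I_t\,\psi(g_{t+1})\le C\mathcal R$.

Let $P_\theta$ be the true law of the states, signals and actions in the first $n$ periods. The two lemmas together bound the information in the receiver's actions.

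**Lemma 8.** For every interval $J\subseteq[0,p]$ of length at most $b$ there is a law $Q_J$, depending only on $J$ and the algorithm, such that $\mathrm{KL}(P_\theta\|Q_J)\le C\mathcal R$ for all $\theta\in J$.

The proofs are in Appendices C.1–C.3.

*Proof of Theorem 2.* Let $Y$ count the periods $t\le n$ in which the receiver buys in state 2. Its conditional increments have means $M_t'/(1+\theta)$. Lemma 6 and the martingale variance bound give
$$\mathbb E\Big|Y-\frac{nm}{1+\theta}\Big|\le\frac{\sqrt T}2+C\mathcal R.$$
Suppose $\mathcal R\le\log T$, since otherwise there is nothing to prove for this type. For large $T$, the event $E_\theta=\{|Y-nm/(1+\theta)|\le2\sqrt T\}$ then has $P_\theta(E_\theta)\ge1/2$. Data processing and Lemma 8 give
$$C\mathcal R\ge\tfrac12\log\frac1{Q_J(E_\theta)}-\log2.\tag{1}$$

Partition $[0,p]$ into at most $2T^{1/6}$ intervals of length at most $b$. A given value of $Y$ lies in $E_\theta$ for a set of $\theta$ of measure at most $CT^{-1/2}$. Thus $\int_JQ_J(E_\theta)\,d\theta\le CT^{-1/2}$.

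By Markov's inequality, $Q_J(E_\theta)\le T^{-1/6}$ outside a subset of $J$ of measure $CT^{-1/3}$. These subsets have total measure at most $CT^{-1/6}$. For every other type, (1) gives the theorem. ∎

### 5.2 The Effective Horizon

The lower-bound argument of Li and Lin (2026, Theorem 4) averages histories under one law for both players. It does not cover algorithms that bet on the disagreement between $\mu_D$ and $\mu_R$, so we give a proof that does.

There are two states $0,1$, with $\mu_D(1)=1/3$. Passing gives both players zero. Buying gives the designer $1$ and the receiver $2\omega-1$. Type $\theta$ assigns probability $1/3+\theta$ to state 1. Put $L=\min\{H,T\}$ and $\theta=\alpha/\sqrt L$, where $\alpha$ is a small absolute constant.

**Theorem 3.** There are absolute constants $c,L_0>0$ such that, whenever $L\ge L_0$, every algorithm has $\mathrm{Reg}\ge c\min\{H,T\}$ against type $\theta$ or type $2\theta$.

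Let $n$ be the largest multiple of 16 not exceeding $\min\{T,\kappa\theta^2H^2\}$. We choose the small absolute constant $\kappa$ first, then $\alpha$, then $L_0$. Note that $\kappa\alpha^2L/2\le n\le L$. The absolute constant $c_1>0$ below does not depend on $\alpha$.

**Lemma 9.** For type $\theta$, $B_1\ge\frac23$ and $B_n\ge\frac23n+c_1\theta n^{3/2}$.

**Lemma 10.** Put $\Phi=c_1\theta L\sqrt n/16$. If the regret against type $\theta$ is at most $\Phi$, then the optimal value $W$ of type $2\theta$ is at least $\Phi/2$.

**Lemma 11.** If $W\ge16$, then the regret against type $2\theta$ is at least $W^3/(256L^2)$.

The proofs are in Appendices C.4–C.6. Since $\Phi\ge cL$, Lemmas 10 and 11 prove Theorem 3.

**Remark 2.** Let $f_t$ be the receiver's realized payoff in this game, so that $u_t\le2\omega_t-f_t$. Under an obedient plan, type $\theta$ expects $\sum_tf_t$ to be nonnegative, because it has the same mean as $\sum_t(g_t-\gamma g_{t+1})$. If the plan is history independent, the true mean of each $f_t$ differs from his by at most $2\theta$. Such a plan therefore earns at most $\frac23n+2\theta n$. For large $n$ this is less than the bound in Lemma 9.

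## 6 Discussion

For every discount factor, the worst-case growth of dynamic regret over regular games is $\Theta(\log T)$. The receiver's patience adds a term of order $1/(1-\gamma)$, and this order is also optimal.

The two lower bounds use different games, and the constant in Theorem 2 depends on $\gamma$. We do not claim that one game attains both terms for all $(\gamma,T)$. The game in Theorem 2 has a tie between two actions at the prior, and we leave open whether faster rates hold away from such ties. We also leave open the optimal static regret and the efficient computation of episodes.

## A Omitted Proofs in Section 3

**Proof of Lemma 1.** Given a strategy and a best response, regard each pair (signal, action) as a signal that recommends that action. Posteriors do not change. The receiver could take a myopic best reply and ignore all later signals, so optimality gives $x^+\le\gamma g$. Conversely, if an obedient plan is run with punishment by silence, obeying is a best response.

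In an obedient plan each signal is worth at least a myopic best reply, so the root has nonnegative surplus. Attaching one obedient plan to every leaf of another therefore preserves obedience. This proves superadditivity, and Fekete's lemma gives the rest. ∎

**Proof of Lemma 2.** Each prior probability changes by a factor within $1\pm\varepsilon/p_0$. So each posterior, and hence each temptation, moves by at most $2\varepsilon/p_0$. Also, $\Gamma$ moves by at most $\varepsilon$.

The surplus is the expected discounted sum of $\Gamma-\ell$ until the plan ends. Its $j$th term is bounded and depends only on $j$ states and on the schemes' own randomization. The KL divergence between the priors is at most $\varepsilon^2/p_0$. By Pinsker's inequality, the surplus moves by at most $C\varepsilon\sum_{j\ge1}\gamma^{j-1}\sqrt j\le C\varepsilon H^{3/2}$. ∎

## B Omitted Proofs in Section 4

### B.1 Proof of Lemma 3

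Let $\xi$ be uniform on $[0,n^{-1/2}]$. Put $w_r=1-r+re^{i\xi}$ and
$$S_n(r,X)=1-\tfrac14\mathbb E_\xi\big|e^{i\xi X}-w_r^n\big|^2.$$
Since $e^{i\xi X}$ has mean $w_q^n$, the expected score difference is $\frac14\mathbb E_\xi|w_r^n-w_q^n|^2$. The upper bound follows from $|w_r^n-w_q^n|\le n\xi|r-q|$.

For the lower bound, $1-\xi^2/4\le|w_r|^2\le1$ and $0\le\arg w_r\le\xi\le1$. Therefore $|w_q^n|^2\ge3/4$ and
$$\partial_r\partial_\xi\arg w_r=\mathrm{Re}\,(e^{i\xi}/w_r^2)\in[\tfrac12,2].$$
Let $e=|r-q|>0$. The phase $\vartheta(\xi)=n(\arg w_r-\arg w_q)$ starts at zero and is monotone, with $ne/2\le|\vartheta'|\le2ne$. Since $|w_r^n-w_q^n|\ge|w_q^n|\,|\sin\vartheta|$,
$$\mathbb E_\xi|w_r^n-w_q^n|^2\ge\frac{3}{8\sqrt n\,e}\int_0^{\sqrt n\,e/2}\sin^2y\,dy\ge c\min\{1,ne^2\}.\qquad∎$$

### B.2 Proof of Lemma 4

If two continuation strategies of the designer coincide for $2^{k-1}H$ periods, the receiver's optimal values under them differ by at most $He^{-2^{k-1}}$. This bounds his gain from influencing the output.

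**Scored report.** For large $k_0$ the survey takes at most $3n\le H$ periods. The diameter bound is immediate.

Since $\gamma^H\ge1/4$, one unit of expected score is worth between $n\Gamma/4$ and $n$ to the receiver. Compare his report with one that is within $1/H$ of $\mu_R$ in every coordinate. Changing the reporting actions costs at most $d\lceil\log_2H\rceil$. By Lemma 3, optimality implies, for each $\omega$,
$$cn\min\{1,n(r_\omega-\mu_R(\omega))^2\}\le d\lceil\log_2H\rceil+1+He^{-2^{k-1}}.$$
If $|r_\omega-\mu_R(\omega)|>\varepsilon_{k+1}/(2d)$, the left side is at least $c2^{-10k}H$. Since $2^{-10k}H\ge H^{2/3}$ and $H\ge2^{30k_0}$, this is impossible for large $k_0$.

**Threshold tests.** For an edge $(i,j)$ define
$$F(o)=\min_{a\ne a_i^*}\big\{v(a_i^*,i)-v(a,i)+o\,[v(a_i^*,j)-v(a,j)]\big\}.$$
At odds $o$, the advantage of $a_i^*$ over the best other action is $F(o)/(1+o)$. The function $F$ is concave, with $G-o\le F(o)\le1-Go$. Thus it has a unique root $\zeta\in[G,1/G]$, and $|F(o)|\ge G|1-o/\zeta|$.

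Let $q=\mu_R(j)/\mu_R(i)$. The test signal gives odds $\zeta q/r$, where $q,r\in[p_0,1/p_0]$. An action producing a false record therefore loses at least $c\Delta\ge c2^{-19k}$ immediately. The rest of the survey does not depend on this action, so it gains at most $2^{30k}e^{-2^{k-1}}$. For large $k_0$, all records are true.

If two priors in $K$ have ratios more than $3\Delta$ apart, some grid point lies between the ratios and more than $\Delta$ from each. Its record excludes one of the priors. On $\mathcal P$, a prior is a Lipschitz function of its ratios along the tree. This gives the diameter bound.

The number of tests is $O(1+\mathrm{diam}(K)/\varepsilon_{k+1})=O(1)$. This includes $k=k_0$, where $H<2^{30k_0}$. Each test takes at most $1/\min\mu_D$ periods in expectation. ∎

### B.3 Proof of Lemma 5

Put
$$N=\lceil MH\rceil,\qquad\delta=M^{-2},\qquad\delta'=\min\{p_0,G^2/8\}\,\delta/N.$$
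There is a constant $c_0>0$ such that, for every prior in $\mathcal P$,
$$\delta'D+\tfrac\delta4(\gamma\Gamma H-1)^+\ge2\sigma,\qquad\text{where }\sigma=c_0H/M^3.\tag{2}$$
Indeed, if $\gamma\Gamma H\ge2$, the second term is at least $c\delta H$. Otherwise $H\le1+2/(p_0G)$, and the first term suffices.

**Step 1: choose a plan that can be stopped at any time.** Let $\bar\rho=\sup_K\rho$. Fix $\mu\in K$ with $\rho(\mu)>\rho':=\bar\rho-1/N$. The receiver's quantities below refer to $\mu$.

Since $B_n-n\rho'\to\infty$, this sequence is at least as large as all its earlier terms at some $n\ge N$. Then $B_{n-j}\le B_n-j\rho'$ for all $j\le N$. Take an obedient plan of length $n$ worth at least $B_n-1$. Its subtrees are obedient, so every stopping time $\tau\le N$ satisfies
$$\mathbb E\sum_{t\le\tau}u_t\ge B_n-1-\mathbb EB_{n-\tau}\ge\bar\rho\,\mathbb E\tau-2.\tag{3}$$

**Step 2: cut the plan.** Make the nodes at depth $N$ leaves, and work backward, computing new shortfalls $\hat z$. Whenever
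$$x_{hs}^++\gamma\hat z_{hs}>\gamma\Gamma H+\sigma,$$
replace $a_{hs}$ by a myopic best reply and make $hs$ a leaf.

Such a cut lowers $\ell(a_{hs},\nu_{hs})+\gamma\hat z_{hs}$. By induction, a node of depth $j$ has $\hat z\le z+\gamma^{N-j}H$. The original plan is obedient, so a cut creates a leaf at depth $j$ only if $\gamma^{N-j}H>\sigma$. For large $M_0$, all leaves therefore have depth at least
$$N-H\log(M^3/c_0)\ge MH/2.$$
The cut plan satisfies, everywhere,
$$x^++\gamma\hat z\le\gamma\Gamma H+\sigma.\tag{4}$$
Only the last recommendation on a path can have changed. By (3), the cut plan has $\mathbb E\sum_{t\le\tau}(\bar\rho-u_t)\le3$.

**Step 3: add slack.** Append $\lceil\delta H\rceil$ periods of full revelation, with receiver-optimal recommendations, to every leaf. This multiplies the shortfall there by at most $e^{-\delta}\le1-\delta/2$. The appended periods are safe for every prior.

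At an internal node $h$ of the cut plan, call $s$ *close* if $x_{hs}>-G/2$. Let $w$ be the posterior mass of states in which $a_{hs}$ is not optimal. Then $x_{hs}\le w-G(1-w)$. So a close signal has $w\ge G/4$ and $\ell(a_{hs},\nu_{hs})\ge G^2/4$.

Put
$$e_s(\omega)=\delta'P_h(s)\frac{\eta_{a_{hs}}(\omega)}{\mu(\omega)}\mathbf 1[s\text{ close}],\qquad e(\omega)=\sum_se_s(\omega)\le\frac\delta N.$$
In state $\omega$, the new scheme sends:

- signal $s$, recommending $a_{hs}$, with probability $(1-\delta)\pi_h(s|\omega)+e_s(\omega)$;
- signal $(s,\omega)$, recommending $a_\omega^*$, with probability $(\delta-e(\omega))\pi_h(s|\omega)$.

Both signals have *label* $s$ and are followed by the modified subtree at $hs$.

Under $\mu$, label $s$ has probability at most $(1+\delta')P_h(s)$. The expected current loss is multiplied by at most $1-\delta+4\delta'/G^2\le1-\delta/2$. Backward induction gives, for the new shortfall,
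$$\tilde z\le(1+\delta')^N(1-\delta/2)\hat z\le(1-\delta/4)\hat z.$$

The posterior of a close signal moves toward $\eta_{a_{hs}}$ with weight at least $\delta'$. Every other signal has temptation at most $-G/2$. In all cases the new temptation satisfies $\tilde x\le x^+-\delta'D$.

Let $y=\gamma\Gamma H+\sigma-x^+$. By (4), $y\ge\gamma\hat z\ge0$, and also $y\ge\gamma\Gamma H-1$. Hence, by (2),
$$\gamma\tilde g-\tilde x\ge\delta'D+y-\sigma-(1-\tfrac\delta4)y\ge\sigma.$$
By Lemma 2, replacing $\mu$ by another prior in $K$ changes the left side by at most $CH/M^4$. This is less than $\sigma$ for large $M_0$, so the plan is safe for $K$. Its length is at most $N+\lceil\delta H\rceil\le2MH$.

**Step 4: bound the designer's loss.** Couple the new plan with the cut plan using the same states. Since $e(\omega)\le\delta/N$, the coupling keeps their labels equal throughout with probability at least $1-\delta$. While the labels agree, the recommendations differ with probability at most $\delta$ per period. Thus $\mathbb E\sum_{t\le\tau}(\bar\rho-u_t)$ increases by at most $3\delta N+\lceil\delta H\rceil\le C(1+H/M)$. ∎

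## C Omitted Proofs in Section 5

### C.1 Proof of Lemma 6

Put $k=m/(p+m)=p+\gamma g^*$. Then $k\le pH$ and $(1-k)m=kp$. Our choice of $p$ gives
$$pH-g^*=Hm\le\frac p{50},\qquad\lambda:=\frac{\gamma(1+p)}{1-k}<1.$$

Run the comparison strategy, but use full revelation in the last $j$ periods, where the constant $j$ satisfies $pH(1-\gamma^j)\ge g^*$. Each earlier period pays the receiver $p-m$, so it is followed by surplus at least $g^*$. The temptation at buy is $k-p=\gamma g^*$, and pass is recommended only when it is optimal. The plan is therefore obedient, and $B_T\ge(T-j)m/(1+\theta)$. It follows that
$$\mathbb E\sum_t(m-M_t'+A_t)\le C\mathcal R.\tag{5}$$

Let $M_t=\mathbb P_t^\theta(\text{buy},\omega\ne1)\ge M_t'$ and $e_t=g_t-g^*$. The probability of buy is $M_t+p-N_t$, so
$$S_t=k(M_t+p-N_t)-M_t+\gamma\mathbb E^\theta_t[e_{t+1};\text{buy}].$$
Rearranging and dividing by $1-k$ gives
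$$M_t-m+kN_t+S_t\le\lambda\,\mathbb E_te_{t+1}^+.\tag{6}$$
The recursion for $g_t$ gives
$$e_t=m-M_t-O_t+\gamma\mathbb E^\theta_te_{t+1},\tag{7}$$
where $O_t=\mathbb P^\theta_t(\text{pass},\omega=1)+pA_t$ lies in $[0,N_t+A_t]$.

Use (7) when $e_t>0$ and (6) otherwise. In both cases $e_t^+\le m-M_t+\lambda\mathbb E_te^+_{t+1}$. Since $e_{T+1}^+=0$, summing gives
$$0\le(1-\lambda)\,\mathbb E\sum_te_t^+\le\mathbb E\sum_t(m-M_t').$$
With (5), this shows that $e_t^+$ and $A_t$ are controlled.

Summing (6) now controls $N_t$ and $S_t$. Inequality (6) also controls $(M_t-m)^+$. With (5), this controls $|M_t'-m|=(m-M_t')+2(M_t'-m)^+$. Finally, (7) gives
$$e_t^-\le(M_t-m)^++O_t+\lambda\mathbb E_te_{t+1}^-.$$
Since $e_{T+1}^-=g^*$, summing controls $e_t^-$. ∎

### C.2 Proof of Lemma 7

Let $q_t$ be the receiver's posterior probability of state 1. For every type, $q_t\ge1/3$ at high signals and $q_t\le2/3$ at low signals. Since $y_t\ge0$ and $p+\gamma g_{t+1}\le1/100$, he never passes at a high signal and never buys at a low one.

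He can pass or hedge, so $y_t\ge(p-q_t)^+$. Since $q_t$ has mean $p$,
$$\mathbb E^\theta_t(q_t-p)^+=\mathbb E_t^\theta(p-q_t)^+\le g_t.$$
Consequently $\mathbb P_t^\theta(\text{high})\le4g_t$, and $\iota:=\mathbb E_tI_t\le5g_t\le1/2$.

His current payoff is at least $-(q_t-p)^+-\mathbf 1[\text{high}]$. Hence $\gamma\mathbb E^\theta_tg_{t+1}\le6g_t$, which gives $\mathbb E_tg_{t+1}\le7g_t/\gamma$.

The function $\psi$ is convex and nonincreasing, and vanishes above $g^*/2$. It satisfies $g\psi(g)\le1$ and $\psi(rg)\ge\psi(g)-\log r$ for $r\ge1$. Jensen's inequality on $\{I_t=0\}$ gives
$$\mathbb E_t[(1-I_t)\psi(g_{t+1})]\ge(1-\iota)\psi(14g_t/\gamma)\ge\psi(g_t)-C\,\mathbf 1[g_t<g^*/2].$$
The indicator is controlled by Lemma 6. Telescoping gives, for any $n'\in[n,T-1]$,
$$\mathbb E\sum_{t\le n'}I_t\psi(g_{t+1})\le\mathbb E\psi(g_{n'+1})+C\mathcal R.$$
By averaging, some such $n'$ has $\mathbb P(g_{n'+1}<g^*/2)\le C\mathcal R/T$. Since $\psi\le\log T$, the lemma follows. ∎

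### C.3 Proof of Lemma 8

At a given history and signal, let $g^\theta(a)$ be type $\theta$'s optimal continuation value after action $a$. Apply Lemma 2 to each continuation strategy of the receiver. This gives $|g^\theta(a)-g^{\theta'}(a)|\le C_0b$ for $\theta,\theta'\in J$, with a constant $C_0\ge1$.

Let $Q_J$ be the law generated by the algorithm, the true states, and a fictitious receiver with the following action probabilities $w$.

- At a high signal, he hedges with probability $\max\{1/T,\inf_{\theta'\in J}g^{\theta'}(\text{hedge})\}\le1/2$, and otherwise buys.
- At a low signal where hedge is optimal for some type in $J$, counting continuation values, he passes or hedges with probability $1/2$ each.
- At any other low signal, he passes.

The two laws differ only in the actions, so
$$\mathrm{KL}(P_\theta\|Q_J)\le\mathbb E\sum_{t\le n}\log\frac1{w(a_t)}.$$
We bound the four possible kinds of terms.

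*Buy at a high signal.* Optimality gives $y_t\ge\gamma g^\theta(\text{hedge})$. So the term is at most $2w(\text{hedge})\le2/T+2y_t/\gamma$. These terms are controlled because $S_t$ is.

*Hedge at a high signal.* Here $w(a_t)\ge\max\{b^6,g_{t+1}-C_0b\}$. Considering separately whether $g_{t+1}\ge2C_0b$, we get $w(a_t)\ge c(g_{t+1}+b)^6$. The term is therefore at most $6\psi(g_{t+1})+C$. Lemma 7 and the control of $A_t$ apply.

*Hedge at a low signal.* The term is $\log2$, and $A_t$ is controlled.

*Pass at a low signal.* The term is zero unless hedge is optimal for some $\theta'\in J$, in which case it is $\log2$. If that type's posterior probability of state 1 is $q'$, then
$$p-q'+\gamma g^{\theta'}(\text{pass})\le\gamma pH.$$
If $q'\ge p/2$, then $q_t\ge p/3$, and passing at such signals has $\mathbb P_t^\theta$-probability at most $3N_t/p$. If $q'<p/2$, then for large $T$,
$$g_{t+1}\le pH-p/2+C_0b\le g^*-p/4.$$
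Lemma 6 controls both events. ∎

### C.4 Proof of Lemma 9

In one period, recommend buy in state 1, and with probability $1/2$ in state 0. This is obedient and earns $2/3$.

For $n$ periods, let $E$ be the event that state 1 occurs in at least a third of the periods in $(n/4,3n/8]$. The derivative in $q$ of $\Pr(\mathrm{Bin}(n',q)\ge j)$ is $n'\Pr(\mathrm{Bin}(n'-1,q)=j-1)$. Since $\theta\sqrt n\le1$, Stirling's formula gives
$$\mathbb P^\theta(E)-\mathbb P(E)\ge c\theta\sqrt n,$$
where the superscript denotes type $\theta$'s belief and $c$ is absolute.

Put $\Xi=2(1+n^2/H)$. We have $n^2/H\le\sqrt\kappa\,\theta n^{3/2}\le\sqrt\kappa\,n$, so $\Xi+1\le n/16$. Let
$$\tau=\tau_0-\tfrac n{16}\mathbf 1_E,$$
where $\tau_0$ is the largest integer with $\mathbb E^\theta\tau\le n/2-\Xi$. Then $3n/8\le\tau\le9n/16$.

The plan reveals every state. It recommends buy through period $\tau$, and the receiver's optimal action afterward. He expects at least $-1/3$ per period in the first part and at least $1/3$ in the second. After period $t\le\tau$, his expected undiscounted payoff is therefore at least
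$$\tfrac13\big(n+t-2\mathbb E^\theta[\tau\mid\text{history}]\big)\ge\tfrac23\Xi.$$
For $t\le n/4$ this uses the independence of $E$ from the history. For $t>n/4$ it uses $\tau\le9n/16$.

Discounting changes this payoff by at most $n^2/H$, so $\gamma g_{t+1}\ge1$ and the plan is obedient. The designer earns
$$\tfrac n3+\tfrac23\mathbb E\tau\ge\tfrac23n+\tfrac23\big(c\theta n^{3/2}/16-\Xi-1\big).$$
Small $\kappa$ and large $L_0$ give the claim. ∎

### C.5 Proof of Lemma 10

In this proof $C$ does not depend on $\alpha$. Fix type $\theta$'s best response, with realized payoffs $f_t$ and continuation values $g_t\in[0,L]$. Let $Z_t=f_t+\gamma g_{t+1}$. Given the past, let $\beta_t$ be the conditional mean of $Z_t$ in state 1 minus that in state 0. Keeping this strategy fixed, for any belief $\theta'$ we have
$$\mathbb E_t^{\theta'}Z_t=g_t+(\theta'-\theta)\beta_t.\tag{8}$$

**The algorithm must bet.** For $N\le T$, the payoff after period $N$ is at most $B_{T-N}\le B_T-B_N$. Since $u_t\le2\omega_t-f_t$, Lemma 9 and superadditivity give
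$$\mathrm{Reg}\ge\lfloor N/n\rfloor c_1\theta n^{3/2}+\mathbb E\sum_{t\le N}f_t.$$
For $w\in[\gamma,1)$, average over an independent $N\le T$ with $\Pr(N\ge t)=w^{t-1}$ for $t\le T$. Since $\Pr(N\ge\lfloor L\rfloor)\ge1/4$, the first term averages at least $2\Phi$. Using (8) at $\theta'=0$ and $\mathrm{Reg}\le\Phi$, we obtain
$$\theta\sum_tw^{t-1}\mathbb E\beta_t\ge\Phi+(w-\gamma)\sum_tw^{t-1}\mathbb Eg_{t+1}.\tag{9}$$

**The stakes are bounded.** Take $w=(1+\gamma)/2$, so that $\sum_{t\le T}w^{t-1}\le2L$. Put
$$U=\sum_tw^{t-1}\mathbb Eg_{t+1},\qquad V=\sum_tw^{t-1}\mathbb E\beta_t^2.$$
By (9) and Cauchy–Schwarz, $U\le2H\theta\sqrt{2LV}$. Trivially, $U\le2LT$.

The conditional variance of $Z_t$ is at least $\frac29\beta_t^2$. Therefore
$$(1-9\theta^2)g_t^2+\tfrac19\beta_t^2\le\mathbb E_tZ_t^2\le\mathbb E_t[1+2g_{t+1}+wg_{t+1}^2].$$
Multiply by $w^{t-1}$ and sum, using $9\theta^2g_{t+1}\le1$. This gives $V/9\le2L+3U$. The two bounds on $U$ now yield
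$$V\le CL\min\{T,1+\theta^2H^2\}\le CLn.$$

**Type $2\theta$ profits from imitation.** Let $\Lambda_t$ be the likelihood ratio of the first $t$ states under belief $2\theta$ against $\mu_D$. Then $\mathbb E\Lambda_t^2=(1+18\theta^2)^t$. Whether $L=H$ or $L=T$, small $\alpha$ gives
$$\sum_{t\le T}\gamma^{t-1}\mathbb E(\Lambda_{t-1}-1)^2\le C\alpha^2L.$$
Type $2\theta$ can use type $\theta$'s strategy. By (8), then (9) at $w=\gamma$ and Cauchy–Schwarz,
$$W\ge\theta\sum_t\gamma^{t-1}\mathbb E[\Lambda_{t-1}\beta_t]\ge\Phi-\theta\sqrt{C\alpha^2LV}\ge(1-C\alpha)\Phi.$$
Choose $\alpha$ so that $C\alpha\le1/2$. ∎

### C.6 Proof of Lemma 11

View the play against type $2\theta$ as an obedient plan with root surplus $W$. Put $j=\lfloor W/4\rfloor$. Let $\tau$ be the first period in which either $g_{\tau+1}<W/2$ or pass is recommended for the $j$th time. Since $g_{T+1}=0$, we have $\tau\le T$.

Replace every pass before period $\tau$ by buy. There are fewer than $j$ replacements, so each period before $\tau$ is still followed by surplus at least $W/4\ge1/\gamma$. Nothing changes from period $\tau$ on. The new plan is therefore obedient.

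Let $F=\{g_{\tau+1}\ge W/2\}$. On $F$ there are $j-1\ge W/8$ replacements, so
$$\mathrm{Reg}\ge\tfrac W8\,\mathbb P(F).$$

It remains to bound $\mathbb P(F)$. We have $f_t\le2\omega_t-1+\mathbf 1[\text{pass}]$, and type $2\theta$ assigns $2\omega_t-1$ a negative mean. Stopping the original plan at $\tau$ gives
$$W\le j+W/2+L\,\mathbb E[\gamma^\tau\Lambda_\tau;F].$$
The process $\Lambda_t^2/(1+18\theta^2)^t$ is a martingale. Hence, for small $\alpha$,
$$\mathbb E[\gamma^{2\tau}\Lambda_\tau^2]\le\max_{t\le T}\big(\gamma^2(1+18\theta^2)\big)^t\le2.$$
Cauchy–Schwarz gives $\mathbb P(F)\ge W^2/(32L^2)$, which proves the lemma. ∎
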